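\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Cr}{\mathrm{Cr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Almost sure growth of critical points]
{Almost sure exponential growth of critical points in one-dimensional lattice systems}
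\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For almost every real-analytic or Gevrey interaction, the energy of a
one-dimensional lattice system is a Morse function with at most exponentially
many critical points. For almost every $C^\infty$ interaction we obtain a
stretched exponential bound.
\end{abstract}


\maketitle

\section{Introduction: Typical lattice systems}

Fix a closed connected $C^\infty$ manifold $M$ of dimension $m\geq 1$.
Each $f\in C^\infty(M\times M)$ gives rise to the functions
\[ f_n:M^{n+1}\to\RR,\qquad f_n(x_0,\dots,x_n):=\sum_{i=0}^{n-1}f(x_i,x_{i+1})\qquad(n\geq 1),\]
whose study goes back to Bertelson--Gromov \cite{BG}.
One can regard $f_n$ as the energy of a row of $n+1$ particles with
nearest-neighbour interaction $f$. Its set of critical points $\Cr(f_n)$ is then
the set of equilibria.

Write $\cD$ for the set of all $f$ such that every $f_n$ is a Morse function and
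$\#\Cr(f_n)$ grows at most exponentially.
Asaoka--Fukaya--Mitsui--Tsukamoto \cite[Theorem 1.1]{AFMT} proved that $\cD$ is
dense in $C^\infty(M\times M)$. They also proved that, for $M=S^1$, arbitrarily
fast growth is Baire generic in some open set \cite[Theorem 1.3]{AFMT}.
These results parallel the theorems of Artin--Mazur \cite{AM} and
Kaloshin \cite{Ka} on periodic points of diffeomorphisms.
In that setting Arnold \cite{Ar} asked whether growth is at most exponential with
probability one. We study the same question for $\Cr(f_n)$.

By Whitney's theorem \cite{Wh} we may take $M$ to be a real-analytic submanifold of
some $\RR^\nu$. Let $\xi_\alpha$ be independent standard Gaussian variables, and put
\begin{equation}\label{eq:phi}
 \phi(z):=\sum_{\alpha\in\ZZ_{\geq0}^{2\nu}}\xi_\alpha\frac{z^\alpha}{\sqrt{\alpha!}}
 \qquad(z\in\RR^\nu\times\RR^\nu).
\end{equation}
This series is almost surely an entire function.
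We denote by $\mu$ the law of its restriction to $M\times M$.

Choose finitely many analytic charts $\chi_a$, defined near $[-2,2]^m$, such that
the sets $\chi_a([-1,1]^m)$ cover $M$. Let $\|f\|_{C^k}$ be the largest modulus on
$[-2,2]^{2m}$ of a partial derivative of order at most $k$ of one of the functions
$f\circ(\chi_a\times\chi_{a'})$. For $\theta>0$ set
\[ \cG_\theta:=\left\{f\in C^\infty(M\times M)\;\middle|\;
   \sup_{k\geq1}k^{-1-\theta}\log\|f\|_{C^k}<\infty\right\}.\]
For every $\theta>0$, this vector space contains the real-analytic functions and the
Gevrey functions of all orders. Our main result is as follows.

\begin{theorem}\label{thm:main}
There is $\theta>0$, depending only on $m$, such that for every $f\in\cG_\theta$ and
$\mu$-almost every $\phi$, the function $g=f+\phi$ has the following two properties.

\noindent
(i) $g_n$ is a Morse function for every $n\geq1$.

\noindent
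(ii) There is $d>0$, depending on $g$, such that $\#\Cr(g_n)\leq d^n$ for every $n\geq1$.
\end{theorem}

By (i) and the Morse inequality over $\ZZ_2$, we also have $\#\Cr(g_n)\geq2^{n+1}$.
So the exponential order in (ii) is optimal.

A Borel subset $S$ of a Banach or Fr\'echet space $V$ is \emph{prevalent} if there is
a compactly supported probability measure on $V$ that gives full measure to every
translate of $S$ (Hunt--Sauer--Yorke \cite{HSY}). Let $V_{s,L}$ be the Banach space of
functions with $\sup_k\|f\|_{C^k}/(L^kk!^s)<\infty$.

\begin{corollary}\label{cor:main}
(i) The Gaussian measure $\mu$ has full support in $C^\infty(M\times M)$, and $\mu(\cD)=1$.
In particular $\cD$ is dense.

\noindent
(ii) $\cD\cap V_{s,L}$ is prevalent in the Gevrey space $V_{s,L}$ for all $s>1$ and $L>0$.
The same holds in the analytic case $s=1$ for all sufficiently large $L$.
\end{corollary}

\begin{remark}
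The dense set constructed in \cite{AFMT} consists of polynomials on an algebraic model
of $M$. That argument applies to Lebesgue almost every polynomial of a given degree.
However, its constant $d$ comes from B\'ezout's theorem and tends to infinity with the
degree, so it gives no bound for limits of polynomials. The set obtained there lies in a
countable union of finite-dimensional spaces and is $\mu$-null.
Property (i) alone was first shown to be Baire generic in \cite{AFT}.
\end{remark}

With no restriction on the derivatives of $f$, we prove a weaker estimate.

\begin{theorem}\label{thm:smooth}
There is $A>0$, depending only on $m$, such that for every $f\in C^\infty(M\times M)$ and
$\mu$-almost every $\phi$, the function $g=f+\phi$ satisfies the following for some $C>0$
and all $n\geq1$.

\noindent
(i) At each critical point of $g_n$, all eigenvalues of the Hessian have modulus at least
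$\exp(-Cn^A)$.

\noindent
(ii) $\#\Cr(g_n)\leq\exp(Cn^{A+1})$.
\end{theorem}

Thus doubly exponential growth, which is locally generic by \cite[Theorem 1.3]{AFMT},
is absent from a prevalent subset of $C^\infty(S^1\times S^1)$.

\begin{remark}
The closest work on typical growth is that of Kaloshin--Hunt \cite{KH1,KH2}. They give the
bound $\exp(Cn^{1+\delta})$ for the number of periodic points of a prevalent diffeomorphism.
If typicality is instead defined by generic finite-parameter families, then the exponential
bound for periodic points can fail (Asaoka \cite{As}, Berger \cite{Be}).

We take three ideas from Kaloshin--Hunt: random analytic perturbations, exclusion of
parameters by induction on the length of an orbit, and interpolation polynomials controlled
by a product of distances. Their theorem does not apply here. The equilibrium equations
determine $x_{i+1}$ locally from $(x_{i-1},x_i)$ only where $\det\del_1\del_2g\neq0$, and on a
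closed manifold this determinant must vanish somewhere.
We therefore iterate a singular correspondence rather than a map.

Our proof has two steps. First, almost surely no equilibrium comes close to the singular set
too often. Second, a passage at which the determinant has size $e^{-t}$ multiplies the number
of solutions by at most $\exp(Ct^\omega)$, where $\omega>0$ is small.
The second step adapts the reparametrization method of Yomdin \cite{Yo} and Gromov \cite{Gr},
which Burguet--Liao--Yang \cite{BLY} developed for ultradifferentiable maps.
It relies on a theorem of Binyamini--Novikov \cite{BN}.
\end{remark}

We have not been able to remove the hypothesis $f\in\cG_\theta$ from
Theorem \ref{thm:main}. The following question is left open.

\begin{problem}
Is $\cD$ prevalent in the whole space $C^\infty(M\times M)$?
\end{problem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:count}

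This section is deterministic. All the probability is contained in
Proposition \ref{prop:key}.

\subsection{Preliminary}

Give $M$ the metric induced from $\RR^\nu$, and its powers the product metrics.
Gradients and Hessians refer to these metrics.
For $g\in C^\infty(M\times M)$ and $z=(x,y)$, let $\del_1g(z)\in T_xM$ and $\del_2g(z)\in T_yM$
be the partial gradients. Let $\del_1\del_2g(z):T_yM\to T_xM$ be the mixed block of the Hessian,
and put
\[ \beta(z):=\min\{1,|\det\del_1\del_2g(z)|\}.\]
The pairs $z_i:=(x_i,x_{i+1})$ are the \emph{bonds} of $x=(x_0,\dots,x_n)$.
Let $\sigma(x)$ be the smallest modulus of an eigenvalue of the Hessian of $g_n$ at $x$.
We prove the next proposition in Section \ref{sec:prob}.

\begin{proposition}\label{prop:key}
There is $A\geq2$, depending only on $m$, with the following property.
For every $f\in C^\infty(M\times M)$ and $\mu$-almost every $\phi$ there is $C>0$ such that, for
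$g=f+\phi$, all $n\geq1$ and all $x\in\Cr(g_n)$,
\begin{equation}\label{eq:key}
 \sigma(x)\geq\exp(-Cn^A),\qquad
 \sum_{i=0}^{n-1}\left(\log\frac1{\beta(z_i)}\right)^{1/(A+1)}\leq Cn.
\end{equation}
\end{proposition}

\begin{lemma}\label{lem:sep}
For each $g$ there is $c>0$ such that, if $x\in\Cr(g_n)$ and $\sigma(x)\geq\gamma$ with
$0<\gamma\leq1$, then
\[ |\nabla g_n(y)|\geq\tfrac12\gamma\,\dist(x,y)\quad\text{whenever }\dist(x,y)\leq c\gamma/n.\]
\end{lemma}

\begin{proof}
The third covariant derivative of $g_n$ has norm at most a constant times $n$.
Apply Taylor's formula to $\nabla g_n$ along a minimizing geodesic from $x$ to $y$.
\end{proof}

We will prove Theorem \ref{thm:main} with
\[ \theta:=\frac1A,\qquad \omega:=\frac{\theta}{1+\theta}=\frac1{A+1}.\]
For the rest of this section, fix $g\in\cG_\theta$ satisfying (\ref{eq:key}).
The positive constants $C$ and $c$ may change from line to line. They depend on $M$ and $g$,
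but not on $n$ or on the parameter $t$ used below.

\subsection{Tame maps}

Put $\lambda_k:=\exp(C_0k^\theta)$, where $C_0\geq1$.
A smooth map $\Phi$ on a compact convex subset of a Euclidean space is called
\emph{$L$-tame} if
\[ \|D^k\Phi\|\leq k!\,L^k\lambda_k^{k-1}\qquad\text{for all }k\geq1.\]
Here $\|D^k\Phi\|$ is the supremum of the operator norm of the $k$-th derivative.
All spaces that occur have dimension bounded in terms of $m$.
Since $g\in\cG_\theta$, we can fix $C_0$ so that the first partial derivatives of the functions
$g\circ(\chi_a\times\chi_{a'})$ are $C$-tame.

If the domain of an $L$-tame map is $[0,1]^m$ and $L\geq1$, we may cut it into $\lceil L\rceil^m$
equal cubes and rescale each of them to $[0,1]^m$. This produces $1$-tame maps with the same
total image. We call this operation \emph{subdivision}.

The next lemma is a quantitative form of standard facts on ultradifferentiable maps
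(cf.\ Komatsu \cite{Ko}).

\begin{lemma}\label{lem:tame}
Let $L,L'\geq1$.

\noindent
(i) If $\Phi$ is $L$-tame and $\Psi$ is $L'$-tame, then $\Phi\circ\Psi$ is $L'(1+L)$-tame.

\noindent
(ii) If $\Phi$ is $L$-tame, then $D\Phi$ is $CL^2$-tame.

\noindent
(iii) If $G(v,w)$ is $L$-tame, $\|(\del_wG)^{-1}\|\leq2$, and $w(v)$ is a smooth solution of
$G(v,w(v))=0$, then $w$ is $CL^3$-tame.
\end{lemma}

\begin{proof}
(i) The sequence $\lambda_k$ is increasing, so Fa\`a di Bruno's formula gives
\begin{align*}
 \frac{\|D^k(\Phi\circ\Psi)\|}{k!}
 &\leq\sum_{r=1}^k\frac{\|D^r\Phi\|}{r!}\sum_{\substack{k_1+\dots+k_r=k\\ k_i\geq1}}
   \prod_{i=1}^r\frac{\|D^{k_i}\Psi\|}{k_i!}\\
 &\leq\lambda_k^{k-1}L'^k\sum_{r=1}^k\binom{k-1}{r-1}L^r
 \leq\lambda_k^{k-1}\bigl(L'(1+L)\bigr)^k.
\end{align*}

(ii) As $\theta\leq1$, we have $k(k+1)^\theta-(k-1)k^\theta\leq2k$.
Hence $\lambda_{k+1}^k\leq e^{2C_0k}\lambda_k^{k-1}$, and the claim follows.

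(iii) Fix $k$, and move a given point of the graph of $w$ to the origin.
With $\lambda=\lambda_k$, put $G^*(\cdot)=\lambda G(\cdot/\lambda)$ and
$w^*(\cdot)=\lambda w(\cdot/\lambda)$. Then $\|D^jG^*(0)\|\leq j!L^j$ for $1\leq j\leq k$.
The $k$-jet of $w^*$ at $0$ is unchanged if we replace $G^*$ by its Taylor polynomial of order $k$.
This polynomial has second derivatives bounded by $CL^2$ on the complex ball of radius $c/L$.
By the contraction principle, its implicit function is holomorphic and bounded by $1$ on a complex
ball of radius $cL^{-3}$. Cauchy's estimates give $\|D^kw^*(0)\|\leq k!(CL^3)^k$.
Finally, $D^kw(0)=\lambda^{k-1}D^kw^*(0)$.
\end{proof}

A fixed polynomial is $C$-tame on a bounded set. So by (i), sums and products of $L$-tame maps that
are bounded by $C$ are $CL$-tame.

\begin{lemma}\label{lem:taylor}
Let $\Phi$ be $L$-tame with $1\leq L\leq C$, and let $t\geq1$.
There is $\rho$ with $\exp(-Ct^\omega)\leq\rho\leq1/3$ for which the following holds.
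Suppose that $\Phi^*(\zeta):=\rho^{-1}\Phi(p+\rho\zeta)$ is defined on a box with sides at most $6$.
Then $\Phi^*$ is $L$-tame, and on this box
\[ \Phi^*=P+e^{-t}E,\]
where $P$ is a polynomial map of degree at most $Ct$, $|E|\leq1$, and $E$ is $1$-tame.
\end{lemma}

\begin{proof}
Take $k:=\lceil t^{1/(1+\theta)}\rceil+1$ and $\rho:=c\,e^{-t/(k-1)}/\lambda_k$, with $c$ small.
Both $t/(k-1)$ and $\log\lambda_k$ are at most $Ct^\omega$.
For $j\geq1$ we have $\|D^j\Phi^*\|\leq j!L^j(\rho\lambda_j)^{j-1}$.
Let $P$ be the Taylor polynomial of $\Phi^*$ of order $k-1$ at a point of the box.
If $j\geq k$, then
\[ \|D^j(\Phi^*-P)\|=\|D^j\Phi^*\|\leq j!\,L^jc^{j-1}e^{-t}\lambda_j^{j-1}\leq j!\,e^{-t}\lambda_j^{j-1}.\]
If $0\leq j<k$, then Taylor's formula gives
\[ \|D^j(\Phi^*-P)\|\leq\frac{C^{k-j}}{(k-j)!}\|D^k\Phi^*\|\leq j!\,(2CL)^kc^{k-1}e^{-t}\leq j!\,e^{-t}.\qedhere\]
\end{proof}

\subsection{Continuation across one bond}

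We use the following result.

\begin{theorem}[Binyamini--Novikov {\cite[Theorem 3]{BN}}]\label{thm:BN}
For each $N\geq m$ there is $C_N$ with the following property.
Let $S\subset[0,1]^N$ be a semialgebraic set of dimension at most $m$, defined by polynomial
equations and inequalities whose degrees have sum at most $s$, where $s\geq2$.
Then $S$ is covered by the images of at most $s^{C_N}$ smooth maps $\Psi:(0,1)^m\to S$ such that
\[ |\del^\alpha\Psi|\leq\alpha!\,\bigl(s^{C_N}|\alpha|^2\bigr)^{|\alpha|}\qquad\text{for all }\alpha\neq0.\]
\end{theorem}

These maps extend smoothly to $[0,1]^m$, and the extensions take values in $S$ when $S$ is closed.
They are $Cs^{C_N}$-tame, because $k^{2k}\leq C^k\lambda_k^{k-1}$.

\begin{proposition}\label{prop:step}
Let $\Phi:[0,1]^m\times[-2,2]^m\to\RR^m$ be $L$-tame with $1\leq L\leq C$, and let $t\geq1$. Then
\[ Z:=\{(u,y)\in[0,1]^m\times[-1,1]^m\mid\Phi(u,y)=0,\ |\det\del_y\Phi(u,y)|\geq e^{-t}\}\]
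is covered by the images of at most $\exp(Ct^\omega)$ maps $[0,1]^m\to\Phi^{-1}(0)$, each of which
is $1$-tame.
\end{proposition}

\begin{proof}
The set $Z$ grows with $t$, so we may assume that $t$ exceeds a large constant.
Put $\delta:=e^{-2t}$. Then $\|(\del_y\Phi)^{-1}\|\leq Ce^t\leq1/(4\delta)$ on $Z$.

Apply Lemma \ref{lem:taylor} with $20t$ in place of $t$.
Cover $[0,1]^m\times[-1,1]^m$ by at most $\exp(Ct^\omega)$ boxes contained in it, each of the form
$p+\rho([0,1]^m\times[-1,1]^m)$. It suffices to treat one box, and we use its rescaled coordinates.
Then
\[ \Phi^*=P+\delta^{10}E\quad\text{on }[0,1]^m\times[-3,3]^m,\]
and $\del_y\Phi^*$ equals $\del_y\Phi$ at corresponding points.

We parametrize the zeros of $P$ together with the inverse of $\del_yP$. Let $S$ be the set of
\[ (u,y,W)\in[0,1]^m\times[-2,2]^m\times[-1,1]^{m\times m}\]
such that
\[ P(u,y)=0,\qquad W\,\del_yP(u,y)=\delta\,\Id.\]
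It is compact. It has dimension at most $m$, since $\del_yP$ is invertible on $S$ and $W$ is
determined by $(u,y)$. By Theorem \ref{thm:BN}, $S$ is covered by at most $Ct^C$ maps
$v\mapsto(u(v),y(v),W(v))$, each defined on $[0,1]^m$ and $Ct^C$-tame.

Next we correct each such map so that it solves $\Phi^*=0$. For $|w|\leq1$ define
\[ G(v,w):=\delta^{-3}W(v)\,\Phi^*\bigl(u(v),y(v)+\delta^2w\bigr).\]
By Taylor's formula and the equations of $S$, we have $G=w+\delta G_1$, where
\[ G_1=\delta^6WE+\delta^8W(\del_yE)w
  +W\int_0^1(1-s)\,\del_y^2\Phi^*(u,y+s\delta^2w)(w,w)\,ds.\]
Here $u$, $y$ and $W$ are evaluated at $v$, and $E$ and $\del_yE$ at $(u(v),y(v))$.
We have $|G_1|\leq C$ and $\|\del_wG_1\|\leq C$. By Lemma \ref{lem:tame} (i) and (ii), the map $G_1$
is $Ct^C$-tame. Since $\delta$ is small, $w\mapsto-\delta G_1(v,w)$ is a contraction of the unit ball
into its interior. Hence $G(v,\cdot)$ has a unique zero $w(v)$ in the unit ball, and $w$ is
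$Ct^C$-tame by Lemma \ref{lem:tame} (iii). As $W(v)$ is invertible, the $Ct^C$-tame map
\[ \Psi(v):=\bigl(u(v),\,y(v)+\delta^2w(v)\bigr)\]
takes values in $\{\Phi^*=0\}$.

It remains to see that these maps cover the part of $Z$ in our box.
At such a point $(u,y)$ we have $|P|\leq\delta^{10}$ and $\|(\del_yP)^{-1}\|\leq1/(2\delta)$.
Also $\|D^2P\|\leq C$ on the box $[0,1]^m\times[-3,3]^m$. The contraction principle gives $y'$ with
\[ P(u,y')=0,\qquad|y-y'|\leq\delta^9,\qquad\|(\del_yP(u,y'))^{-1}\|\leq1/\delta.\]
So $(u,y',\delta(\del_yP(u,y'))^{-1})$ lies in $S$, and equals $(u(v),y(v),W(v))$ for one of our maps
and some $v$. The vector $\delta^{-2}(y-y')$ is a zero of $G(v,\cdot)$ in the unit ball.
By uniqueness it is $w(v)$, and therefore $\Psi(v)=(u,y)$.

Returning to the original coordinates only decreases the derivatives of $\Psi$.
Subdivision makes the maps $1$-tame and multiplies their number by at most $Ct^C$.
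\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

For $f\in\cG_\theta$, the function $g=f+\phi$ almost surely lies in $\cG_\theta$ and satisfies
(\ref{eq:key}). This gives (i). We now prove (ii) for such a function $g$.

Let $x\in\Cr(g_n)$. For each $i$ choose a chart $\chi_{a_i}$ with $x_i\in\chi_{a_i}([-1,1]^m)$, and
identify $x_i$ with its coordinates. Put $g^{(i)}:=g\circ(\chi_{a_i}\times\chi_{a_{i+1}})$.
In this subsection $\del_1$ and $\del_2$ are coordinate derivatives.
By (\ref{eq:key}) there are positive integers $\ell_0,\dots,\ell_{n-1}$ with
\begin{equation}\label{eq:label}
 |\det\del_1\del_2g^{(i)}(x_i,x_{i+1})|\geq e^{-\ell_i},\qquad\sum_{i=0}^{n-1}\ell_i^\omega\leq Cn.
\end{equation}
The number of sequences $(\ell_i)$ satisfying the second inequality is at most
$e^{Cn}(\sum_{\ell\geq1}e^{-\ell^\omega})^n$. Hence there are at most $C^n$ choices of $(a_i)$ and
$(\ell_i)$. We fix one choice and count the critical points belonging to it.

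For $0\leq k\leq n$ consider the equations
\begin{equation}\label{eq:EL}
 \del_2g^{(i-1)}(x_{i-1},x_i)+\del_1g^{(i)}(x_i,x_{i+1})=0\qquad(0\leq i<k),
\end{equation}
where the first term is omitted for $i=0$. Let $Z_k$ be the set of solutions
$(x_0,\dots,x_k)\in([-1,1]^m)^{k+1}$ that satisfy the first inequality of (\ref{eq:label}) for all $i<k$.

We claim that $Z_k$ is covered by the images of at most $2^m\prod_{i<k}\exp(C\ell_i^\omega)$
continuous maps
\[ \Gamma:[0,1]^m\to([-2,2]^m)^{k+1},\qquad\Gamma(u)=(x_0(u),\dots,x_k(u)),\]
such that every $\Gamma(u)$ solves (\ref{eq:EL}), and each of the last two components of $\Gamma$ is
$1$-tame. For $k=0$ there is only one component, and we use $2^m$ translations.
Given a map $\Gamma$ at step $k<n$, put
\[ \Phi(u,y):=\del_2g^{(k-1)}(x_{k-1}(u),x_k(u))+\del_1g^{(k)}(x_k(u),y),\]
again omitting the first term if $k=0$. By Lemma \ref{lem:tame} (i), this map is $L$-tame for a constant
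$L$ that does not depend on $k$ or $\Gamma$. Apply Proposition \ref{prop:step} with $t=\ell_k$.
Each resulting map $v\mapsto(u(v),y(v))$ gives a map $v\mapsto(\Gamma(u(v)),y(v))$ whose last two
components are $2$-tame. These maps solve (\ref{eq:EL}) for $k+1$, and as $\Gamma$ varies they
cover $Z_{k+1}$. One more subdivision proves the claim.

By (\ref{eq:label}), the set $Z_n$ is therefore covered by at most $C^n$ maps $\Gamma$. Fix one of them.
Along $\Gamma$, the only partial derivative of $g_n$ that need not vanish is the $C$-tame map
\[ F(u):=\del_2g^{(n-1)}(x_{n-1}(u),x_n(u)).\]
Let $\gamma=\exp(-Cn^A)$ be the lower bound in (\ref{eq:key}), and let $r=c\gamma/n$ be the radius in
Lemma \ref{lem:sep}. Take $t=C'n^A$ with $C'$ so large that $|F(u)|\leq2e^{-t}$ implies
$|\nabla g_n(\Gamma(u))|<\gamma r/2$. Note that $t^\omega\leq Cn$.

By Lemma \ref{lem:taylor}, $[0,1]^m$ is covered by at most $C^n$ cubes, on each of which
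$|F-P|\leq e^{-t}$ for some polynomial map $P$ of degree at most $Ct$.
The zeros of $F$ in such a cube lie in the subset $\{|P|^2\leq e^{-2t}\}$ of the cube.
By Milnor's bound \cite[Theorem 3]{Mi}, this subset has at most $Ct^m$ connected components.
The image under $\Gamma$ of a component is a connected set on which $|\nabla g_n|<\gamma r/2$.
Suppose that it contains a critical point $x$. By Lemma \ref{lem:sep} it misses the sphere of radius
$r$ about $x$. So it lies inside that sphere, where $x$ is the only critical point.

Thus the image of each $\Gamma$ contains at most $C^n$ critical points.
Multiplying our three exponential bounds, we obtain $\#\Cr(g_n)\leq d^n$ for some $d$. \qed

\section{Proof of Proposition \ref{prop:key}}\label{sec:prob}

Fix $f\in C^\infty(M\times M)$ and $R>0$, and put $g=f+\phi$.
In this section $C$ and $c$ depend only on $R$ and on $M$ with its embedding and charts.
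We view tangent vectors as vectors of $\RR^\nu$, and $|\cdot|$ is the Euclidean norm.

\subsection{Bad configurations}

A \emph{chain} of length $k\geq1$ is a sequence $(x_0,\dots,x_k)$ in $M$.
A \emph{loop} of length $k\geq1$ is a sequence $(x_i)_{i\in\ZZ/k\ZZ}$.
Both are called \emph{configurations}, and both have $k$ bonds $z_i=(x_i,x_{i+1})$.
Bonds are counted by their indices. The \emph{force} at the site $i$ is
\[ F_i:=\del_2g(z_{i-1})+\del_1g(z_i),\]
where the missing term is omitted at an end of a chain.

An \emph{$\eps$-loop} is a loop, and an \emph{$\eps$-critical chain} is a chain, with $|F_i|\leq\eps$ at
all sites. An \emph{$\eps$-chain} is a chain with $|F_i|\leq\eps$ for $0<i<k$.
In each case, the sites where the inequality is required are called \emph{constrained}.

Put $Q:=2m^2+1$. A configuration is \emph{$\eps$-bad} if it is of one of the following kinds.
\begin{enumerate}
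\item[(a)] An $\eps$-loop having a bond with $\beta\leq\eps$.
\item[(b)] An $\eps$-loop having a bond with $|\del_1g|\leq\eps$ or $|\del_2g|\leq\eps$.
\item[(c)] An $\eps$-chain having $Q$ bonds with $\beta\leq\eps$.
\item[(d)] An $\eps$-critical chain having a bond with $\beta\leq\eps$.
\item[(e)] An $\eps$-critical chain with $\sigma\leq\eps$.
\end{enumerate}
In case (b) there is a site $l$ such that
\begin{equation}\label{eq:rest}
 |\del_2g(z_{l-1})|\leq2\eps,\qquad|\del_1g(z_l)|\leq2\eps.
\end{equation}
The \emph{defect} of a bad configuration is (\ref{eq:rest}) in case (b), and the stated condition on
$\beta$ or $\sigma$ in the other cases.

For constants $B\geq4$ and $K>0$, put
\[ t_j:=KB^j,\qquad\eps_j:=e^{-t_j}\qquad(j\geq-1).\]
For $j\geq0$, we say that $g$ is \emph{$j$-regular} if it has no $\eps_j$-bad loop of length at most
$2^j$ and no $\eps_j$-bad chain of length at most $2^{j-1}$.
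By compactness of $M$, this is an open condition on $g$.
Let $\mathcal B_j$ be the event that $\|g\|_{C^3}\leq R$ and that $g$ is $i$-regular for $0\leq i<j$ but is
not $j$-regular.

\begin{proposition}\label{prop:ind}
There is $B\geq4$, depending only on $m$, such that for all sufficiently large $K$,
\[ \PP(\mathcal B_j)\leq e^{-t_{j-1}}\qquad\text{for all }j\geq0.\]
\end{proposition}

The next two subsections prove this. Fix $j\geq0$ and abbreviate
\[ \tau:=t_{j-1},\qquad\eps:=\eps_j=e^{-B\tau}.\]
We write $O(\tau)$ for a quantity bounded by $\tau$ times a constant that depends \emph{only on $m$}.
All estimates hold for every $B\geq4$, provided that $K$ is large in terms of $B$, $M$ and $R$.
The threshold for $K$ does not depend on $j$.
Our configurations have length $k\leq2^j$, while $\tau\geq4^jK/B$.
Hence $C^k$ and $(4k)!$ are $e^{O(\tau)}$, and $C\eps\leq c\,\eps_{j-1}$. We also have
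\begin{equation}\label{eq:geom}
 \sum_{i=0}^{j-1}2^{j-i}t_i\leq4\tau.
\end{equation}

\subsection{Isolation of bonds}

Suppose that $\mathcal B_j$ occurs, and let $x$ be a configuration of length $k$ violating $j$-regularity.
Let $I$ consist of the indices $i$ with $\beta(z_i)\leq\eps_{j-1}/2$, together with $l-1$ and $l$ in
case (b), and with $k-1$ in cases (d) and (e). Then $I\neq\emptyset$.
The function $\kappa:=\min\{\beta,|\del_1g|,|\del_2g|\}$ is $C$-Lipschitz, and
\[ \kappa(z_e)\leq\eps_{j-1}/2\qquad(e\in I).\]

\begin{lemma}\label{lem:iso}
We have $\#I\leq4Q+2$. Moreover, there is $\Lambda$ depending only on $m$ such that
\begin{gather}
 \prod_{i\notin I}\beta(z_i)\geq e^{-\Lambda\tau},\label{eq:depth}\\
 \prod_{i\neq e}\min\{1,|z_i-z_e|\}\geq e^{-\Lambda\tau}\qquad(e\in I).\label{eq:iso}
\end{gather}
These two inequalities remain true, with the same set $I$, if each $x_i$ is moved by at most $\eps$.
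\end{lemma}

\begin{proof}
If $j=0$, then $k=1$ and both products are empty. Let $j\geq1$.
For $1\leq i<j$, cut $x$ into at most $2^{j-i+1}$ chains of length at most $2^{i-1}$.
They are $\eps_i$-chains, so $i$-regularity gives
\begin{equation}\label{eq:few}
 \#\{p\mid\beta(z_p)\leq\eps_i\}\leq Q\,2^{j-i+1}\qquad(0\leq i<j).
\end{equation}
The case $i=0$ is trivial. Taking $i=j-1$, we get $\#I\leq4Q+2$.
Now group the bonds outside $I$ according to the size of $\beta$. By (\ref{eq:geom}) and (\ref{eq:few}),
\[ \sum_{p\notin I}\log\frac1{\beta(z_p)}
 \leq2^jt_0+\sum_{i=0}^{j-2}Q\,2^{j-i+1}t_{i+1}+4Q(\tau+1)=O(\tau).\]

Next fix $e\in I$, $0\leq i<j$ and a small constant $c_1>0$.
Suppose that $z_p$ and $z_q$ are both within $c_1\eps_i$ of $z_e$, where $0<q-p\leq2^i$.
For a loop, the indices are read cyclically.
Regard $(x_p,\dots,x_{q-1})$ as a new loop of length $q-p$.
Since $|z_p-z_q|\leq2c_1\eps_i$, its forces at $x_p,x_{p+1},\dots,x_{q-1}$ differ by at most $Cc_1\eps_i$
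from the old forces $F_q,F_{p+1},\dots,F_{q-1}$, respectively.
The sites $p+1,\dots,q$ were constrained, so the new loop is an $\eps_i$-loop if $c_1$ is small.
Its first bond is within $Cc_1\eps_i$ of $z_e$, and so satisfies
\[ \kappa\leq\eps_{j-1}/2+Cc_1\eps_i\leq\eps_i.\]
The new loop is therefore $\eps_i$-bad of kind (a) or (b). This contradicts $i$-regularity.

So the indices of the bonds within $c_1\eps_i$ of $z_e$ are more than $2^i$ apart, and there are at most
$2^{j-i}$ of them. Any two indices are at most $2^{j-1}$ apart, cyclically in the case of a loop.
Hence no bond other than $z_e$ is within $c_1\eps_{j-1}$ of $z_e$. By (\ref{eq:geom}),
\[ \sum_{p\neq e}\log^+\frac1{|z_p-z_e|}
 \leq k\log\frac1{c_1}+2^jt_0+\sum_{i=0}^{j-2}2^{j-i}t_{i+1}=O(\tau).\]

Finally, every factor in the two products is at least $c\,\eps_{j-1}$.
Moving the points by at most $\eps$ changes a factor by at most $C\eps$, hence by at most half its value.
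The resulting loss $2^k$ is absorbed by increasing $\Lambda$.
\end{proof}

Inequality (\ref{eq:iso}) allows us to perturb $g$ at each bond of $I$ separately.
For a polynomial $\psi=\sum c_\alpha z^\alpha$ on $\RR^{2\nu}$, put $\|\psi\|_*^2:=\sum\alpha!\,c_\alpha^2$.
This is the Cameron--Martin norm of the series (\ref{eq:phi}).

\begin{lemma}\label{lem:interp}
Let $x$ be any configuration of length $k\leq2^j$ satisfying (\ref{eq:iso}), and let $e\in I$.
Let $J$ be a $2$-jet at $z_e$ of a function on $M\times M$.
There is a polynomial $\psi$, depending linearly on $J$, whose restriction to $M\times M$ has $2$-jet $J$
at $z_e$ and zero $2$-jet at each $z_i$ with $i\neq e$, and which satisfies
\[ \|\psi\|_*+\|\psi\|_{C^3}\leq e^{O(\tau)}|J|.\]
\end{lemma}

\begin{proof}
Choose, linearly in $J$, a quadratic polynomial $q$ on $\RR^{2\nu}$ with coefficients at most $C|J|$ whose
restriction has the jet $J$. Put
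\[ \Theta(z):=\prod_{i\neq e}\frac{|z-z_i|^4}{|z_e-z_i|^4}.\]
Then $\Theta(z_e)=1$, and the moduli of the coefficients of $\Theta$ have sum at most $C^ke^{4\Lambda\tau}$.
Let $\tilde q$ be the Taylor polynomial of order $2$ of $q/\Theta$ at $z_e$, and put $\psi:=\Theta\tilde q$.
This polynomial has the required jets. Its degree is at most $4k$, and the moduli of its coefficients have
sum at most $e^{O(\tau)}|J|$. Since $(4k)!$ and $C^k$ are $e^{O(\tau)}$, the bound follows.
\end{proof}

For the bonds outside $I$ we use a volume estimate instead.

\begin{lemma}\label{lem:vol}
If $\|g\|_{C^3}\leq R+1$, then for all $x\in M$, $p\in T_xM$ and $r>0$,
\[ \int_{\{y\in M\,\mid\,|p+\del_1g(x,y)|\leq r\}}\beta(x,y)^{m+2}\,dy\leq Cr^m.\]
\end{lemma}

\begin{proof}
For $i\geq0$, cover $\{y\mid2^{-i-1}<\beta(x,y)\leq2^{-i}\}$ by at most $C2^{im}$ balls of radius $c2^{-i}$
centred at its points. At each centre $\|(\del_1\del_2g)^{-1}\|\leq C2^i$.
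So if $c$ is small, the map $y\mapsto\del_1g(x,y)$ is injective on each ball and has Jacobian at least
$2^{-i-2}$ there. This set therefore contributes at most
$C2^{im}\cdot2^ir^m\cdot2^{-i(m+2)}=C2^{-i}r^m$ to the integral. Sum over $i$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:ind}}

The \emph{type} of the bad configuration consists of its kind, its length $k$, the set $I$, and the
indices involved in its defect. There are $e^{O(\tau)}$ types. Fix one, and let $N\in\{k,k+1\}$ be its
number of sites. For a loop, rotate the indices so that $k-1\in I$.

Let $X\subset M^N$ be the set of configurations satisfying (\ref{eq:iso}). It does not depend on $g$.
For $x\in X$, let $\cE_x$ be the set of functions $g$ such that
\begin{itemize}
\item $\|g\|_{C^3}\leq R$ and (\ref{eq:depth}) holds;
\item $|F_i|\leq C\eps$ at every constrained site;
\item the defect holds at the prescribed indices, with $C\eps$ in place of $\eps$.
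\end{itemize}
Moving each $x_i$ by at most $\eps$ changes $F_i$, $\del_1g$, $\del_2g$ and $\beta$ by at most $C\eps$.
The same is true of $\sigma$, because the Hessian of $g_k$ is block tridiagonal with Lipschitz blocks.
So if $\mathcal B_j$ occurs with our type, Lemma \ref{lem:iso} shows that $\{x\in X\mid g\in\cE_x\}$ has
volume at least $(c\eps^m)^N$. By Markov's inequality and Fubini's theorem, the probability of this is at most
\begin{equation}\label{eq:markov}
 e^{O(\tau)}\eps^{-mN}\int_X\PP(g\in\cE_x)\,dx.
\end{equation}

\emph{Step 1: an auxiliary perturbation.}
Fix $x\in X$ and $\rho>0$. For each $e\in I$, fix a linear isometry $U_e:T_{x_{e+1}}M\to T_{x_e}M$.
Choose $u_e\in T_{x_e}M$, $v_e\in T_{x_{e+1}}M$ and $s_e,s'_e\in\RR$ uniformly in the balls of radius $\rho$
about $0$, independently of each other and of $\phi$.
Lemma \ref{lem:interp} gives a polynomial $h$, linear in these variables, such that at $z_e$
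\[ \del_1h=u_e,\qquad\del_2h=v_e,\qquad\del_1^2h=0,\qquad\del_1\del_2h=s_eU_e,\qquad\del_2^2h=s'_e\Id.\]
The $2$-jet of $h$ vanishes at all bonds outside $I$.
We can choose $\rho=e^{-O(\tau)}\leq1$ so that always $\|h\|_*\leq1$ and $\|h\|_{C^3}\leq1$.

Translation by a fixed $h$ multiplies the law of $\phi$ by $\exp(Y-\|h\|_*^2/2)$, where $Y$ is linear in $h$.
The random polynomials $h$ and $-h$ have the same law, and $\cosh Y\geq1$. Therefore
\begin{equation}\label{eq:CM}
 \PP(g\in\cE_x)\leq e^{1/2}\,\EE\bigl[\PP_h(g+h\in\cE_x)\bigr],
\end{equation}
where $\PP_h$ is the probability over $h$ with $g$ fixed.

\emph{Step 2: the probability over $h$.}
Let $S'$ be the set of constrained sites that are endpoints of a bond in $I$, and let $S$ be the set of
the other constrained sites. The forces at $S$ and the product in (\ref{eq:depth}) are not changed by $h$.
So $\PP_h(g+h\in\cE_x)=0$ unless
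\begin{equation}\label{eq:left}
 \|g\|_{C^3}\leq R+1,\qquad\prod_{i\notin I}\beta(z_i)\geq e^{-\Lambda\tau},\qquad|F_i|\leq C\eps\ \ (i\in S).
\end{equation}
Assume (\ref{eq:left}). We claim that
\begin{equation}\label{eq:claim}
 \PP_h(g+h\in\cE_x)\leq e^{O(\tau)}\eps^{m(N-\#S)+\eta},\qquad\eta:=\frac1{4m(4Q+2)}.
\end{equation}

The force at $i\in S'$ is shifted by $u_i$, by $v_{i-1}$, or by their sum.
Different sites involve different variables, and $\#S'\leq2\#I$ is bounded in terms of $m$.
Hence the force conditions at $S'$ hold with probability at most
\[ (C\eps/\rho)^{m\#S'}\leq e^{O(\tau)}\eps^{m\#S'}.\]
We have $\#S'=N-\#S-2$ in case (c), and $\#S'=N-\#S$ in the other cases.

In case (b), the defect confines both $u_l$ and $v_{l-1}$ to balls of radius $C\eps$.
The site $l$ then contributes $(C\eps/\rho)^{2m}$ instead of $(C\eps/\rho)^m$, and (\ref{eq:claim}) follows.

In the other cases the defect depends only on the variables $s_e$ and $s'_e$, so it is independent of the
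force conditions. The function $\det(\del_1\del_2g(z_e)+s_eU_e)$ is a polynomial of degree $m$ in $s_e$
with leading coefficient $\pm1$. If its modulus is at most $\delta$, then $s_e$ is within $\delta^{1/m}$ of
one of its roots. Thus, writing $\beta'$ for the function $\beta$ associated with $g+h$,
\begin{equation}\label{eq:det}
 \PP_h\bigl(\beta'(z_e)\leq\delta\bigr)\leq m\,\delta^{1/m}/\rho\qquad(e\in I,\ 0<\delta<1).
\end{equation}
This proves (\ref{eq:claim}) in cases (a) and (d). In case (c) there are $Q$ independent events of this
form. They give the factor $e^{O(\tau)}\eps^{Q/m}=e^{O(\tau)}\eps^{2m+1/m}$, which makes up for the two
unconstrained sites.

In case (e) we use monotonicity of eigenvalues, as in Wegner's estimate \cite{We}.
Put $\delta:=\eps^{m\eta}$. By (\ref{eq:det}), outside an event of probability $e^{O(\tau)}\eps^\eta$ we have
$\beta'(z_e)>\delta$ for all $e\in I$. In that case
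\[ \prod_{i=0}^{k-1}\beta'(z_i)\geq\eps^{1/4}e^{-\Lambda\tau}.\]
Condition on such values of all the variables except $s:=s'_{k-1}$.
The Hessian of $(g+h)_k$ at $x$ has the form $H+s\Pi$, where $\Pi$ is the orthogonal projection onto
$T_{x_k}M$. Let $w=(w_0,\dots,w_k)$ be a unit eigenvector whose eigenvalue lies in $[-1,1]$, and put
$w_{k+1}=0$. The $i$-th block row of the eigenvalue equation gives
\[ |w_{i-1}|\leq C\beta'(z_{i-1})^{-1}(|w_i|+|w_{i+1}|)\qquad(1\leq i\leq k).\]
Hence $1\leq C^k|w_k|\prod_i\beta'(z_i)^{-1}$, and so $|\Pi w|^2\geq e^{-O(\tau)}\eps^{1/2}$.

By Rellich's theorem, the $m(k+1)$ eigenvalues of $H+s\Pi$ and corresponding unit eigenvectors $w$ can be
chosen analytic in $s$. The derivative of such an eigenvalue is $|\Pi w|^2\geq0$.
So, for $s\in[-\rho,\rho]$, each eigenvalue lies in $[-C\eps,C\eps]$ only on an interval of length at most
$e^{O(\tau)}\eps^{1/2}$. The defect thus has conditional probability at most $e^{O(\tau)}\eps^{1/2}$.
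This completes the proof of (\ref{eq:claim}).

\emph{Step 3: integration over $x$.}
Fix $g$ with $\|g\|_{C^3}\leq R+1$. We have $S\subset\{0,\dots,k-1\}$ and $S\cap I=\emptyset$.
For a loop, $S\subset\{1,\dots,k-2\}$. Since $\beta\leq1$, the volume of the set of $x$ satisfying
(\ref{eq:left}) is at most
\[ e^{(m+2)\Lambda\tau}\int_{M^N}\prod_{i\in S}\mathbf 1_{\{|F_i|\leq C\eps\}}\,\beta(z_i)^{m+2}\,dx.\]
The factor with index $i$ depends only on $x_{i-1}$, $x_i$ and $x_{i+1}$.
Take the indices $i\in S$ in decreasing order, and integrate over $x_{i+1}$ using Lemma \ref{lem:vol}.
This bounds the volume by $e^{O(\tau)}\eps^{m\#S}$.

Combining this bound with (\ref{eq:CM}) and (\ref{eq:claim}), we see that (\ref{eq:markov}) is at most
$e^{O(\tau)}\eps^\eta$. Summing over the types gives
\[ \PP(\mathcal B_j)\leq\exp(\Lambda'\tau-\eta B\tau),\]
where $\Lambda'$ depends only on $m$. Take $B:=\max\{4,(\Lambda'+1)/\eta\}$. \qed

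\subsection{Proof of Proposition \ref{prop:key}}

The sum $\sum_{j\geq0}\exp(-KB^{j-1})$ tends to $0$ as $K\to\infty$, and $R$ was arbitrary.
So by Proposition \ref{prop:ind}, almost surely there is an integer $K$ for which $g$ is $j$-regular for
every $j\geq0$. Put $A:=\log_2B\geq2$.

Let $x\in\Cr(g_n)$, and let $j$ be the least integer with $n\leq2^{j-1}$. Then $2^j<4n$ and $t_j\leq K(4n)^A$.
Since $x$ is not $\eps_j$-bad of kind (d) or (e), we have $\sigma(x)>\eps_j$ and $\beta(z_p)>\eps_j$ for all $p$.
This gives the first inequality of (\ref{eq:key}).

The proof of (\ref{eq:few}) applies to $x$. With $\omega=1/(A+1)$, it follows that
\begin{align*}
 \sum_{p=0}^{n-1}\left(\log\frac1{\beta(z_p)}\right)^\omega
 &\leq nt_0^\omega+\sum_{i=0}^{j-1}Q\,2^{j-i+1}t_{i+1}^\omega\\
 &\leq nK^\omega\left(1+16Q\sum_{i\geq1}\left(\frac{B^\omega}2\right)^i\right).
\end{align*}
The series converges because $B^\omega=2^{A/(A+1)}<2$. This gives the second inequality. \qed

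\section{Proofs of Corollary \ref{cor:main} and Theorem \ref{thm:smooth}}

\begin{proof}[Proof of Corollary \ref{cor:main}]
For each $n$, the functions $f$ with $f_n$ Morse form an open set, on which $\#\Cr(f_n)$ is locally
constant. Hence $\cD$ is a Borel set. Theorem \ref{thm:main} with $f=0$ gives $\mu(\cD)=1$.

Restrictions of polynomials are dense in $C^\infty(M\times M)$.
Any finite number of the $\xi_\alpha$ lie near prescribed values with positive probability.
Independently of this, a sufficiently late tail of (\ref{eq:phi}) lies in a given neighbourhood of $0$ with
positive probability. So $\mu$ has full support, which proves (i).

The entire functions on $\CC^{2\nu}$ that are real on $\RR^{2\nu}$ form a separable Fr\'echet space.
The law of $\phi$ therefore gives positive measure to some compact subset of it.
By Cauchy's estimates, restriction to $M\times M$ maps this space continuously into each $V_{s,L}$ listed in (ii).
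Condition $\phi$ on the compact set and push its law forward to $V_{s,L}$.
The resulting probability measure has compact support. Since $V_{s,L}\subset\cG_\theta$, Theorem \ref{thm:main}
shows that it gives full measure to every translate of $\cD\cap V_{s,L}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Part (i) is the first inequality of (\ref{eq:key}).
By Lemma \ref{lem:sep}, distinct critical points of $g_n$ are more than $r:=cn^{-1}\exp(-Cn^A)$ apart.
The manifold $M^{n+1}$ is covered by at most $(C\sqrt n/r)^{m(n+1)}$ sets of diameter $r$, and each of them
contains at most one critical point. After increasing $C$, this gives (ii).
\end{proof}

\end{document}
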